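\documentclass[a4paper,11pt]{amsart}
\usepackage{geometry}
\usepackage{amsfonts,amssymb,mathtools}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\lt}{\mathrm{lt}}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\CO}{\mathcal O}
\newcommand{\CI}{\mathcal I}
\newcommand{\CH}{\mathcal H}
\newcommand{\CK}{\mathcal K}
\newcommand{\CP}{\mathcal P}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{exa}[thm]{Example}
\newtheorem{nota}[thm]{Notation}
\newtheorem*{introthm}{Theorem}

\title[Locally trivial deformations of Calabi--Yau varieties]{Locally trivial deformations of Calabi--Yau varieties can be arbitrarily obstructed}
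\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Bogomolov--Tian--Todorov theorem fails for locally trivial deformations of terminal Calabi--Yau varieties in every dimension at least three. This gives a negative answer to a question of Bakker, Guenancia, and Lehn. Moreover, every singularity of finite type over $\bZ$ occurs, up to smooth factors, as the locally trivial deformation space of a Calabi--Yau variety with only ordinary double points. The main tool identifies the locally trivial deformations of a nodal hypersurface with the deformations that carry along a subvariety of half the ambient dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The ground field is $\bC$. A \emph{node} is an ordinary double point, and a \emph{cusp} is the threefold singularity $x_1^2+x_2^2+x_3^2+x_4^3=0$.

The moduli theory of Calabi--Yau manifolds rests on the following theorem of Bogomolov, Tian, and Todorov.

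\begin{introthm}[{\cite{Bog78,Tia87,Tod89}}]
The Kuranishi space $\Def(X)$ of a compact K\"ahler manifold $X$ with trivial canonical bundle is smooth.
\end{introthm}

This paper concerns the singular Calabi--Yau varieties that arise from the minimal model program.

\medskip
\noindent\textbf{Deformations of Singular Calabi--Yau Varieties.}
The space $\Def(X)$ is still smooth for nodal Calabi--Yau varieties \cite{Kaw92}, for terminal Calabi--Yau threefolds \cite{Nam94}, and for Calabi--Yau varieties with $1$-Du Bois local complete intersection singularities \cite{FL24}. Gross \cite{Gro97} showed that it can be singular when $X$ has canonical singularities.

A natural candidate for a general statement is the subspace $\Def^{\lt}(X)\subset\Def(X)$ of \emph{locally trivial} deformations. These deformations do not change the topology of $X$, so one may hope that Hodge theory controls them as it does in the smooth case. Bakker, Guenancia, and Lehn raised the following question in their work on the decomposition theorem.

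\begin{ques}[{\cite[Section 1]{BGL22}}]\label{main question}
Let $X$ be a normal compact K\"ahler variety with log terminal singularities and numerically trivial canonical class. Is $\Def^{\lt}(X)$ smooth?
\end{ques}

The answer is positive for primitive symplectic varieties \cite{BL22}. For $K_X$ torsion, Graf and Schwald \cite{GS21} proved that it is positive if $X$ has toroidal singularities, if $X$ has quotient singularities, or if $H^2(X,T_X)=0$. We know of no earlier obstructed example.

Our main result is that $\Def^{\lt}(X)$ satisfies Murphy's law in the sense of Vakil \cite{Vak06}, even when $X$ has only nodes. See Definitions \ref{def: type} and \ref{def: ICY} for the terminology.

\begin{thm}\label{main thm}
Let $Y$ be a scheme of finite type over $\bZ$ and let $y\in Y(\bC)$. For every sufficiently large odd integer $n$, there is an irreducible Calabi--Yau variety $X$ of dimension $n$ such that
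\begin{enumerate}
\item all singular points of $X$ are nodes,
\item $\Def(X)$ is smooth, and
\item $\Def^{\lt}(X)$ has the singularity type of $(Y_\bC,y)$.
\end{enumerate}
\end{thm}

Thus $\Def^{\lt}(X)$ can be non-reduced, and it can have any number of irreducible components. The dimension in Theorem \ref{main thm} depends on $(Y,y)$. A different construction answers Question \ref{main question} in each dimension.

\begin{thm}\label{each dim}
For every $n\ge 3$ there is an irreducible Calabi--Yau variety $X$ of dimension $n$ such that $\Def(X)$ is smooth and $\Def^{\lt}(X)$ is not. Its singular points are cusps if $n=3$ and nodes if $n\ge4$. In particular, $X$ is terminal.
\end{thm}

Both bounds on $n$ are sharp by \cite{GS21}, because log terminal surface singularities are quotient singularities and threefold nodes are toroidal.

For these varieties $T_X$ is isomorphic to the sheaf $\Omega_X^{[n-1]}$ of reflexive $(n-1)$-forms. The Hodge-theoretic proof of unobstructedness uses the deformation invariance of $h^{n-1,1}$. This invariance also fails.

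\begin{cor}\label{jump}
There is a locally trivial projective family $(X_t)_{t\in T}$ of nodal irreducible Calabi--Yau $n$-folds over a smooth connected curve $T$, for some $n$, such that $h^1(X_t,\Omega^{[n-1]}_{X_t})$ is not constant.
\end{cor}

\noindent\textbf{Equisingular Families of Hypersurfaces.}
All our examples are anticanonical hypersurfaces in products of projective spaces. Without the Calabi--Yau condition, obstructed equisingular families go back to Wahl's plane curves \cite{Wah74}. Vakil \cite{Vak06} proved Murphy's law for plane curves with nodes and ordinary cusps, and Kloosterman \cite{Klo17} studied obstructed nodal surfaces. The proof of Theorem \ref{each dim} adds a square to the local equations. The effect of this operation on equisingular families was studied by A.~Gourevitch and D.~Gourevitch \cite{GG09}.

For Theorem \ref{main thm} we use hypersurfaces whose nodes are forced by a subvariety.

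\begin{thm}\label{key thm}
Let $W$ be a smooth projective variety of dimension $2k\ge4$, let $L$ be a line bundle on $W$, and let $Z\subset W$ be a smooth subvariety of dimension $k$ with normal bundle $N$. Let $X\in|L|$ be nodal along $Z$ \textup{(}Definition \ref{def: nodal along}\textup{)}. Assume that
\begin{equation}\label{vanishing}
H^j\bigl(Z,\textstyle\bigwedge^iN\otimes L^{1-i}\bigr)=0\qquad\text{for } 2\le i\le k \text{ and } j<i.
\end{equation}
Then an infinitesimal deformation of $X$ in $W$ is locally trivial if and only if it contains a deformation of $Z$. This deformation of $Z$ is unique.
\end{thm}

Thomas \cite{Tho05} studied such hypersurfaces for sufficiently ample $L$ in connection with the Hodge conjecture. The idea of comparing their obstruction spaces with those of $Z$ through a Koszul complex comes from his paper. In our situation $L$ must equal $-K_W$, so we are not free to increase it. Instead we start from a surface $S$ with a prescribed deformation space and take
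\[
Z=S\times\bP^{k-2}\ \subset\ W=\bP^{k+2}\times\bP^{k-2}.
\]
The second factor makes $Z$ half-dimensional. It also reduces \eqref{vanishing} to three elementary vanishing statements on $S$.

\medskip
\noindent\textbf{Structure of the paper.}
Section \ref{prelim} recalls deformation functors and the basic properties of anticanonical hypersurfaces. Section \ref{sec: second order} computes a second order obstruction and proves Theorem \ref{each dim}. Section \ref{sec: nodal} contains the proof of Theorem \ref{key thm}. In Section \ref{sec: main} we combine it with Vakil's theorem to obtain Theorem \ref{main thm} and Corollary \ref{jump}.

\section{Preliminaries}\label{prelim}
Our reference for deformation theory is \cite{Ser06}. Local coordinates are analytic. We use GAGA without comment on projective schemes over Artin rings.

\subsection{Deformation functors}

\begin{nota}
An \emph{Artin ring} is a local Artinian $\bC$-algebra with residue field $\bC$. A \emph{small extension} is a surjection $A'\to A$ of Artin rings whose kernel $\bC\epsilon$ is one-dimensional. We put $A_r=\bC[t]/(t^{r+1})$ and $W_A=W\times\Spec A$.

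A morphism $\mathcal F\to\mathcal G$ of functors on Artin rings is \emph{smooth} if the map $\mathcal F(A')\to\mathcal F(A)\times_{\mathcal G(A)}\mathcal G(A')$ is surjective for every small extension.
\end{nota}

\begin{defn}[Locally trivial deformations]
A flat deformation of a variety $X$ is \emph{locally trivial} if it induces the trivial deformation of the analytic germ $(X,p)$ for every $p\in X$. We write $\Def_X$ for the functor of deformations of $X$ and $\Def^{\lt}_X$ for the subfunctor of locally trivial ones.
\end{defn}

For projective $X$, Flenner and Kosarew \cite{FK87} constructed the closed subspace $\Def^{\lt}(X)$ of the Kuranishi space $\Def(X)$ that parametrizes locally trivial deformations. Its tangent space is $H^1(X,T_X)$. The completed local rings of these two germs are hulls of $\Def^{\lt}_X$ and $\Def_X$.

\begin{nota}
For a closed subscheme $X$ of a smooth projective variety $W$, let $\CH_X$ be the functor of flat deformations $X_A\subset W_A$, and let $\CH^{\lt}_X$ be the subfunctor of locally trivial ones. For $Z\subset X$, let $\CP_{Z,X}$ be the functor of flat deformations $Z_A\subset X_A\subset W_A$ of the pair. The functors $\CH_X$ and $\CP_{Z,X}$ are prorepresented by completed local rings of the Hilbert scheme and the flag Hilbert scheme of $W$.

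If $X\in|L|$ and $H^1(W,\CO_W)=0$, then every element of $\CH_X(A)$ is the zero scheme of a section in $H^0(W,L)\otimes A$ lifting the equation of $X$.
\end{nota}

\begin{defn}[Singularity type]\label{def: type}
Two germs with completed local rings $R$ and $R'$ have the same \emph{singularity type} if $R[[u_1,\dots,u_a]]\cong R'[[v_1,\dots,v_b]]$ for some $a,b\ge0$.
\end{defn}

If $\mathcal F\to\mathcal G$ is smooth and both functors have hulls, then the hull of $\mathcal F$ is versal for $\mathcal G$. It is therefore a power series ring over the hull of $\mathcal G$, and the two have the same singularity type.

\begin{thm}[{Vakil \cite[Main Theorem 1.1]{Vak06}}]\label{vakil}
Let $Y$ be a scheme of finite type over $\bZ$ and let $y\in Y(\bC)$. There is a smooth projective surface $S$ with very ample canonical bundle such that $\Def(S)$ has the singularity type of $(Y_\bC,y)$.
\end{thm}

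\subsection{Anticanonical hypersurfaces}

\begin{defn}[{cf. \cite{GKP16,BGL22}}]\label{def: ICY}
An \emph{irreducible Calabi--Yau variety} is a normal projective variety $X$ of dimension $n\ge3$ with canonical singularities and $\omega_X\cong\CO_X$, such that $H^0(X',\Omega^{[p]}_{X'})=0$ for $0<p<n$ and every finite quasi-\'etale cover $X'\to X$.
\end{defn}

\begin{lem}\label{anticanonical}
Let $W$ be a product of projective spaces with $\dim W=n+1\ge4$, and let $X\in|-K_W|$ have isolated canonical singularities. Then:
\begin{enumerate}
\item $X$ is an irreducible Calabi--Yau variety;
\item $\Def(X)$ is smooth, and the morphism $\CH^{\lt}_X\to\Def^{\lt}_X$ is smooth;
\item $h^1(X,T_X)=\dim\CH^{\lt}_X(A_1)-h^0(W,T_W)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The ample divisor $X$ is connected and normal, and $\omega_X\cong\CO_X$ by adjunction. The sequence $0\to\omega_W\to\CO_W\to\CO_X\to0$ gives $H^p(X,\CO_X)=0$ for $0<p<n$. Canonical singularities are rational, and reflexive forms on $X$ extend to a resolution \cite{GKKP11}. Hodge symmetry on the resolution gives $H^0(X,\Omega_X^{[p]})=0$ for $0<p<n$.

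The variety $X$ is simply connected by the Lefschetz theorem, which applies because $W\setminus X$ is smooth and affine. The link of an isolated hypersurface singularity of dimension at least $3$ is simply connected \cite[Theorem 5.2]{Mil68}. By van Kampen's theorem the smooth locus of $X$ is simply connected. So $X$ has no non-trivial quasi-\'etale cover.

(2) We have $H^q(W,\Omega^1_W)=0$ for $q\ne1$. Serre duality gives $H^j(W,T_W\otimes\omega_W)=0$ for $j\le2$. Since $H^1(W,T_W)=0$, it follows that
\[
H^0(X,T_W|_X)=H^0(W,T_W),\qquad H^1(X,T_W|_X)=0.
\]
Let $A'\to A$ be a small extension and let $X_{A'}$ be a deformation of $X$. The obstruction to extending an embedding $X_A\subset W_A$ to $X_{A'}$ lies in $H^1(X,T_W|_X)$. Hence $\CH_X\to\Def_X$ is smooth, and so is its base change $\CH^{\lt}_X\to\Def^{\lt}_X$. The functor $\CH_X$ is unobstructed because equations lift. Thus $\Def(X)$ is smooth.

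(3) By (2), the map $\CH^{\lt}_X(A_1)\to H^1(X,T_X)$ is surjective. Its kernel is $H^0(X,T_W|_X)/H^0(X,T_X)$, and $H^0(X,T_X)\cong H^0(X,\Omega_X^{[n-1]})=0$ by (1).
\end{proof}

\section{Second order obstructions in every dimension}\label{sec: second order}
This section proves Theorem \ref{each dim}. We first compute the obstruction at one singular point. Then we show that it cannot be cancelled at all singular points by a single global equation.

Let $\CO$ be the ring of germs of holomorphic functions at $0\in\bC^{n+1}$. The \emph{Tjurina algebra} of $f\in\CO$ is the quotient of $\CO$ by $f$ and its partial derivatives. These quotients define the \emph{Tjurina scheme} of a hypersurface.

\begin{lem}\label{local obstruction}
Let $(x,y)=(x,y_1,\dots,y_n)$ be coordinates on $\bC^{n+1}$. Suppose that $f=g(y)+x^2q(x,y)$ defines an isolated singularity at $0$, with $q(0)\ne0$. For $h,e\in\CO$, put
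\[
f_t=f+t\,xh+t^2e.
\]
The deformation $\{f_t=0\}$ is trivial over $A_1$. If it is trivial over $A_2$, then $h^2=4qe$ in the Tjurina algebra of $f$.
\end{lem}

\begin{proof}
Since $\partial_xf=x(2q+x\partial_xq)$, the function $x$ is zero in the Tjurina algebra of $f$, which is therefore the Tjurina algebra of $g$. Write $q_0,h_0,e_0$ for the restrictions of $q,h,e$ to $x=0$.

The equation $\partial_xf_t=0$ has a unique small solution
\[
x=\xi(y,t)=-\frac{h_0}{2q_0}\,t+O(t^2).
\]
By Taylor's formula, $f_t=f_t(\xi,y)+(x-\xi)^2U$ for a unit $U$. In the coordinate $x'=(x-\xi)\sqrt U$ we obtain
\[
f_t\equiv f'+t^2\varphi \pmod{t^3},\qquad\text{where}\quad f'=x'^2+g(y),\quad \varphi=e_0-\frac{h_0^2}{4q_0}.
\]
This proves the first assertion.

Write $z_0,\dots,z_n$ for the coordinates $(x',y)$ and put $B=\bC\{z\}/(f')$. A trivialization over $A_2$ is an $A_2$-isomorphism
\[
\Phi:(\bC\{z\}\otimes A_2)/(f'+t^2\varphi)\longrightarrow B\otimes A_2
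\]
that induces the identity on $B$. Modulo $t^2$ it is an automorphism $1+tD$ of $B\otimes A_1$, where $D$ is a derivation of $B$. After composing $\Phi$ with the automorphism $1-tD+\frac12t^2D^2$ of $B\otimes A_2$, we may assume that $\Phi(z_i)=z_i+t^2v_i$ with $v_i\in B$. Then
\[
0=\Phi(f'+t^2\varphi)=t^2\Bigl(\sum_iv_i\,\partial_{z_i}f'+\varphi\Bigr).
\]
So $\varphi$ vanishes in the Tjurina algebra of $f'$, which is again that of $g$.
\end{proof}

For the rest of this section, $W$ is either $\bP^{n+1}$ with $n\ge3$, or $\bP^2\times\bP^2$ with $\CO_W(1)=\CO(1,1)$. Then $-K_W=\CO_W(d)$, where $d=n+2$ or $d=3$, respectively. We put $R_m=H^0(W,\CO_W(m))$. The ring $\bigoplus_mR_m$ is generated by $R_1$.

\begin{prop}\label{criterion}
Let $F\in R_d$ define a hypersurface $X$ with isolated canonical singularities and Tjurina scheme $\Sigma$. Let $x\in R_1$ and $Q\in R_{d-2}$. Assume the following.
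\begin{enumerate}
\item At each $p\in\Sigma$ we have $Q(p)\ne0$. For some local trivialization of $\CO_W(1)$, the function $x$ is part of a coordinate system $(x,y)$ centred at $p$ in which $F-x^2Q$ depends only on $y$.
\item The restriction map $R_d\to H^0(\Sigma,\CO_\Sigma(d))$ is not surjective.
\end{enumerate}
Then $\Def^{\lt}(X)$ is not smooth.
\end{prop}

\begin{proof}
Suppose that $\Def^{\lt}(X)$ is smooth. Then $\CH^{\lt}_X(A_2)\to\CH^{\lt}_X(A_1)$ is surjective by Lemma \ref{anticanonical}(2).

Let $H\in R_{d-1}$. By Lemma \ref{local obstruction}, the equation $F+txH$ defines an element of $\CH_X^{\lt}(A_1)$. So there is $E\in R_d$ such that $F+txH+t^2E$ defines a locally trivial deformation over $A_2$. The same lemma shows that
\begin{equation}\label{square}
H^2=4QE\quad\text{in } H^0(\Sigma,\CO_\Sigma(2d-2)).
\end{equation}

Choose $\ell\in R_1$ that vanishes at no point of $\Sigma$, and let $V_m\subset H^0(\CO_\Sigma)$ be the image of $\ell^{-m}R_m$. Then $V_m\subset V_{m+1}=V_1V_m$, and $V_m=H^0(\CO_\Sigma)$ for large $m$. The squares $H^2$ span $R_{2d-2}$. Hence \eqref{square} gives
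\[
V_{2d-2}\subset (Q/\ell^{d-2})\,V_d,
\]
so that $\dim V_{2d-2}\le\dim V_d$. Since $2d-2\ge d+1$, we get $V_d=V_{d+1}$. By induction $V_d=V_m$ for all $m\ge d$. Thus $V_d=H^0(\CO_\Sigma)$, contrary to (2).
\end{proof}

\begin{exa}
The quintic threefold
\[
x^2(w^3+x^3)+y_1^5+y_2^5+y_3^5=0
\]
in $\bP^4$ has exactly one singular point. It is of type $x^2+y_1^5+y_2^5+y_3^5=0$, which is canonical because $\frac12+\frac35>1$. The Tjurina scheme has length $64$ and lies in the hyperplane $x=0$, on which the space of quintics has dimension $56$. Proposition \ref{criterion} applies with $Q=w^3+x^3$. So this quintic already answers Question \ref{main question} negatively.
\end{exa}

\begin{proof}[Proof of Theorem \ref{each dim}]
Nodes of dimension at least $3$ and cusps are terminal. By Lemma \ref{anticanonical}, it is enough to find hypersurfaces with the stated singularities that satisfy the two conditions of Proposition \ref{criterion}.

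\medskip
\noindent\textbf{Step 1}. We treat the case $n\ge4$. Let $W=\bP^{n+1}$, with coordinates
\[
y_0,\ y_1,\ y_2,\ u_1,\ u_2,\ x_1,\dots,x_{n-3},
\]
and let $\Pi$ be the plane on which all $u_i$ and $x_j$ vanish. For general $b_i\in R_{d-1}$ and $Q_j\in R_{d-2}$, put
\[
F=u_1b_1+u_2b_2+\sum_{j=1}^{n-3}x_j^2Q_j.
\]
These forms make up a linear system with base locus $\Pi$. By Bertini's theorem, $X=\{F=0\}$ is smooth outside $\Pi$. Along $\Pi$ we have $dF=b_1\,du_1+b_2\,du_2$. So the singular points of $X$ are the $(d-1)^2$ points in which the plane curves $b_1=0$ and $b_2=0$ meet transversally.

No $Q_j$ vanishes at these points. At each of them, the functions
\[
x_1,\quad u_1,\ u_2,\ b_1,\ b_2,\quad x_j\sqrt{Q_j}\ \ (j\ge2)
\]
are local coordinates. Hence the singular points are nodes, and condition (1) holds with $x=x_1$ and $Q=Q_1$.

The scheme $\Sigma$ is the reduced set of nodes. On $\Pi$, the forms $\ell_1b_1+\ell_2b_2$ with $\ell_i$ linear vanish on $\Sigma$. They form a space of dimension $6$, since $b_1|_\Pi$ and $b_2|_\Pi$ are coprime of degree greater than $1$. The rank of $R_d\to H^0(\CO_\Sigma(d))$ is therefore at most
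\[
\binom{d+2}{2}-6=(d-1)^2-\frac{(d-3)(d-4)}2<(d-1)^2.
\]
This is condition (2).

\medskip
\noindent\textbf{Step 2}. We treat the case $n=3$. Let $W=\bP^2\times\bP^2$ and fix general $a,x,z\in R_1$. Then $D=\{a=x=0\}$ is a smooth del Pezzo surface of degree $6$ with $\CO_D(1)=-K_D$, and $\Gamma=D\cap\{z=0\}$ is a smooth curve of degree $6$. For general $b\in R_2$, $c\in\bC$, and $Q\in R_1$, put
\[
F=ab+cz^3+x^2Q.
\]
By Bertini's theorem, $X=\{F=0\}$ is smooth outside $\Gamma$. Along $\Gamma$ we have $dF=b\,da$. So the singular points are the $12$ simple zeros of $b|_\Gamma$. At each of them $Q$ is non-zero and $(x,a,b,z)$ are local coordinates. Hence these points are cusps, and condition (1) holds.

The Tjurina scheme is $\Sigma=\{b=z^2=0\}\subset D$, of length $24$. Riemann--Roch and Kodaira vanishing give $h^0(\CO_D(1))=7$ and $h^0(\CO_D(3))=37$. The sections $\ell_1b+\ell_2z^2$ with $\ell_i\in H^0(\CO_D(1))$ vanish on $\Sigma$. They form a space of dimension $14$, because $b|_D$ and $z^2|_D$ have no common component and $H^0(\CO_D(-1))=0$. The rank of $R_3\to H^0(\CO_\Sigma(3))$ is therefore at most $37-14=23$. This is condition (2).
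\end{proof}

\section{Locally trivial deformations of nodal hypersurfaces}\label{sec: nodal}
Here we prove Theorem \ref{key thm}. Let $W$ be a smooth projective variety of dimension $2k\ge4$, let $L$ be a line bundle on $W$, and let $Z\subset W$ be a smooth subvariety of dimension $k$ with normal bundle $N$.

\begin{defn}\label{def: nodal along}
Let $F\in H^0(W,\CI_Z\otimes L)$ define a hypersurface $X$, and let $\sigma$ be the image of $F$ in $H^0(Z,N^\vee\otimes L)$. We say that $X$ is \emph{nodal along $Z$} if $X\setminus Z$ is smooth and $\sigma$ is transverse to the zero section. The zero scheme $\Sigma$ of $\sigma$ is then finite and reduced.
\end{defn}

The following lemma is standard; compare \cite{Tho05}.

\begin{lem}\label{nodes persist}
If $\CI_Z\otimes L$ is globally generated, then its general section defines a hypersurface that is nodal along $Z$.

If $X$ is nodal along $Z$, then its singular locus is $\Sigma$ and consists of nodes. Every deformation of the pair $Z\subset X$ in $W$, over an Artin ring or a complex analytic germ, is a locally trivial deformation of $X$ whose singular points lie on the deformation of $Z$.
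\end{lem}

\begin{proof}
If $\CI_Z\otimes L$ is globally generated, then its sections generate $L$ on $W\setminus Z$ and $N^\vee\otimes L$ on $Z$. The first assertion follows from Bertini's theorem for these two bundles.

Now let $X$ be nodal along $Z$. Near a point $p\in Z$, write $Z=\{x_1=\dots=x_k=0\}$ and $F=\sum x_if_i$. Then $\sigma=(f_1,\dots,f_k)|_Z$, so $X$ is singular at $p$ if and only if $p\in\Sigma$. In that case transversality says that $x_1,\dots,x_k,f_1,\dots,f_k$ are local coordinates. So $p$ is a node.

In a deformation of the pair, the deformation of $Z$ is defined near $p\in\Sigma$ by lifts $\tilde x_i$ of the $x_i$. The deformation of $X$ then has an equation $\sum\tilde x_i\tilde f_i$ lifting $F$. The restriction of $\tilde f_i$ to $Z$ equals that of $f_i$, so the $\tilde x_i$ and $\tilde f_i$ are relative coordinates. In these coordinates the deformation is a product, and its fibrewise singular locus is $\{\tilde x=\tilde f=0\}$. At smooth points of $X$ every deformation is trivial.
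\end{proof}

\begin{proof}[Proof of Theorem \ref{key thm}]
By Lemma \ref{nodes persist}, forgetting $Z$ defines a morphism $\CP_{Z,X}\to\CH^{\lt}_X$. We must prove that it is an isomorphism.

\medskip
\noindent\textbf{Step 1}. Regard $\sigma$ as a map $N\to L|_Z$. Its image is $\CI_\Sigma\otimes L|_Z$, where $\CI_\Sigma\subset\CO_Z$ is the ideal of $\Sigma$. Let $\CK$ be its kernel. We show that
\begin{equation}\label{K vanishing}
H^0(Z,\CK)=H^1(Z,\CK)=0.
\end{equation}
Put $E_i=\bigwedge^iN\otimes L^{1-i}$. Since $\sigma$ is a regular section, its Koszul complex gives an exact sequence
\[
0\to E_k\to\dots\to E_3\to E_2\to\CK\to0.
\]
Thus $H^j(\CK)=0$ as soon as $H^{j+i-2}(E_i)=0$ for $2\le i\le k$. For $j\le1$ this holds by \eqref{vanishing}.

\medskip
\noindent\textbf{Step 2}. Let $A'\to A$ be a small extension with kernel $\bC\epsilon$. Let $X_{A'}\subset W_{A'}$ be a locally trivial deformation of $X$, and suppose that its restriction $X_A$ contains a deformation $Z_A$ of $Z$. We describe the local liftings of $Z_A$ inside $X_{A'}$.

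Work near a point of $Z$ and trivialize $L$. Choose functions $\tilde x_1,\dots,\tilde x_k$ on $W_{A'}$ whose restrictions to $W_A$ define $Z_A$. They also trivialize $N$. The flat liftings of $Z_A$ to $W_{A'}$ correspond bijectively to the local sections $\nu=(\nu_1,\dots,\nu_k)$ of $N$, by
\[
Z^\nu=\{\tilde x_1=\epsilon\nu_1,\ \dots,\ \tilde x_k=\epsilon\nu_k\}.
\]
Because $Z_A\subset X_A$, the equation of $X_{A'}$ can be written as
\begin{equation}\label{local equation}
\tilde F=\sum_i\tilde x_i\tilde f_i+\epsilon g,
\end{equation}
where $g$ is a local function on $W$. Its restriction to $Z^\nu$ is $\epsilon(\sigma(\nu)+g|_Z)$. Hence
\begin{equation}\label{lifting condition}
Z^\nu\subset X_{A'}\quad\Longleftrightarrow\quad\sigma(\nu)=-g|_Z.
\end{equation}

\medskip
\noindent\textbf{Step 3}. We show that \eqref{lifting condition} has a solution near every point $p\in Z$. If $p\notin\Sigma$, then $\sigma$ is surjective at $p$. If $p\in\Sigma$, then the image of $\sigma$ is the maximal ideal of $p$, and we need $g(p)=0$.

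Let $p\in\Sigma$. By local triviality, $X_{A'}$ is isomorphic near $p$ to $X\times\Spec A'$. Let $P$ be the $A'$-point corresponding to $\{p\}\times\Spec A'$. As $X$ has embedding dimension $2k$ at $p$, the $A'$-module $P^*\Omega^1_{X_{A'}/A'}$ is free of rank $2k$. It is also the quotient of $A'^{\,2k}$ by the relative differential $d\tilde F(P)$. Therefore $d\tilde F(P)=0$.

As in Lemma \ref{nodes persist}, the $\tilde x_i$ and $\tilde f_i$ are relative coordinates at $p$. Differentiating \eqref{local equation} in these coordinates shows that all $\tilde x_i(P)$ and $\tilde f_i(P)$ lie in $\bC\epsilon$. Since $\epsilon^2=0$, we get
\[
0=\tilde F(P)=\epsilon\,g(p),
\]
as required.

\medskip
\noindent\textbf{Step 4}. By Steps 2 and 3, the sheaf of liftings of $Z_A$ inside $X_{A'}$ is a torsor under $\CK$. By \eqref{K vanishing}, it has exactly one global section. Induction on the length of the Artin ring now shows that every locally trivial deformation of $X$ in $W$ contains exactly one deformation of $Z$.
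\end{proof}

\section{Proof of the main theorem}\label{sec: main}
We first transfer the deformation space of a surface to a nodal Calabi--Yau variety.

\begin{prop}\label{transfer}
Let $S$ be a smooth projective surface with $K_S$ ample. For every sufficiently large $k$, there are a subvariety $Z\cong S\times\bP^{k-2}$ of $W=\bP^{k+2}\times\bP^{k-2}$ and a hypersurface $X\in|-K_W|$ such that
\begin{enumerate}
\item $X$ is nodal along $Z$, and \eqref{vanishing} holds for $L=-K_W$;
\item there are smooth morphisms $\CP_{Z,X}\to\Def^{\lt}_X$ and $\CP_{Z,X}\to\Def_S$.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Step 1}. We construct $Z$ and $X$. Fix $m\ge2$ with $mK_S$ very ample, and let $S\subset\bP^r$ be the corresponding embedding. Take $k\ge\max\{4,r\}$ so large that the homogeneous ideal of $S$ is generated in degrees at most $k+3$, and that $H^0(\bP^r,\CO(k+3))\to H^0(S,\CO_S(k+3))$ is surjective. Both properties persist under a linear embedding $\bP^r\subset\bP^{k+2}$. So the ideal sheaf $\CI_S$ of $S$ in $\bP^{k+2}$ satisfies
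\[
\CI_S(k+3)\ \text{is globally generated},\qquad H^1(\bP^{k+2},\CI_S(k+3))=0.
\]

Put $Z=S\times\bP^{k-2}$. Then $\dim W=2k$, $\dim Z=k$, and $L=-K_W=\CO(k+3,k-1)$. The sheaf
\[
\CI_Z\otimes L=\CI_S(k+3)\boxtimes\CO(k-1)
\]
is globally generated, and the K\"unneth formula gives
\begin{equation}\label{ideal vanishing}
H^1(W,\CI_Z\otimes L)=0.
\end{equation}
Let $X$ be defined by a general section of $\CI_Z\otimes L$. It is nodal along $Z$ by Lemma \ref{nodes persist}.

\medskip
\noindent\textbf{Step 2}. We verify \eqref{vanishing}. The normal bundle $N_S$ of $S$ in $\bP^{k+2}$ has rank $k$ and determinant $\omega_S(k+3)$, and $N$ is its pullback to $Z$. For $2\le i\le k$ we have
\[
\textstyle\bigwedge^iN\otimes L^{1-i}=G_i\boxtimes\CO\bigl(-(i-1)(k-1)\bigr),\qquad G_i=\bigl(\bigwedge^iN_S\bigr)\bigl(-(i-1)(k+3)\bigr).
\]
The second factor is a negative line bundle on $\bP^{k-2}$, so it has cohomology only in degree $k-2$. By the K\"unneth formula, it is enough to show that $H^q(S,G_i)=0$ whenever $q+k-2<i$. This leaves the three groups
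\[
H^0(S,G_{k-1}),\qquad H^0(S,G_k),\qquad H^1(S,G_k).
\]

Recall that $\CO_S(1)=\omega_S^m$ with $m\ge2$. Hence $\omega_S(-a)$ is the dual of an ample line bundle for every $a\ge1$. In particular, $H^0$ and $H^1$ of $G_k=\omega_S(-(k-2)(k+3))$ vanish by Kodaira's theorem.

Next, $\bigwedge^{k-1}N_S=N_S^\vee\otimes\det N_S$. The conormal and Euler sequences embed $N_S^\vee$ in $\CO_S(-1)^{\oplus(k+3)}$. So $G_{k-1}$ embeds in a direct sum of copies of $\omega_S(-1-(k-3)(k+3))$, and it has no non-zero section. This proves (1).

Theorem \ref{key thm} now gives $\CP_{Z,X}\cong\CH^{\lt}_X$. By Lemma \ref{anticanonical}(2), the morphism $\CP_{Z,X}\to\Def^{\lt}_X$ is smooth.

\medskip
\noindent\textbf{Step 3}. We show that $\CP_{Z,X}\to\CH_Z$ is smooth. Let $A'\to A$ be a small extension. Suppose given $Z_A\subset X_A$ and a lifting $Z_{A'}\subset W_{A'}$ of $Z_A$. Flatness gives an exact sequence
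\[
0\to\CI_Z\otimes L\to\CI_{Z_{A'}}\otimes L\to\CI_{Z_A}\otimes L\to0.
\]
By \eqref{ideal vanishing}, the equation of $X_A$ lifts to a section of $\CI_{Z_{A'}}\otimes L$. Its zero scheme is a flat lifting of $X_A$ that contains $Z_{A'}$.

\medskip
\noindent\textbf{Step 4}. Let $\CH_S$ be the functor of deformations of $S$ in $\bP^{k+2}$. We show that $S_A\mapsto S_A\times\bP^{k-2}$ is an isomorphism $\CH_S\to\CH_Z$.

Across a small extension, the local liftings of $S_A$ form a torsor under $N_S$, because $S$ is smooth. Its pullback to $Z$ is the $N$-torsor of local liftings of $S_A\times\bP^{k-2}$. The pullback maps $H^j(S,N_S)\to H^j(Z,N)$ are isomorphisms for $j=0,1$. So one torsor has a global section if and only if the other does, and their global sections correspond bijectively. The claim follows by induction on the length of $A$.

\medskip
\noindent\textbf{Step 5}. It remains to show that $\CH_S\to\Def_S$ is smooth. Let $A'\to A$ be a small extension, let $S_{A'}$ be a deformation of $S$, and let $S_A\subset\bP^{k+2}_A$ be an embedding of its restriction that extends the given embedding of $S$.

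The line bundle $\CO_{S_A}(1)\otimes\omega_{S_A/A}^{-m}$ is trivial on $S$. So it is the exponential of a class in $H^1(S_A,\mathfrak m_A\CO_{S_A})$. By Deligne's theorem \cite[Th\'eor\`eme 5.5]{Del68}, the modules $H^j(S_{A'},\CO_{S_{A'}})$ are free over $A'$, and their formation commutes with base change. Hence this class lifts to
\[
H^1(S_{A'},\mathfrak m_{A'}\CO_{S_{A'}})=\mathfrak m_{A'}\otimes_{A'}H^1(S_{A'},\CO_{S_{A'}}).
\]
The relative canonical bundle also lifts, so $\CO_{S_A}(1)$ extends to a line bundle on $S_{A'}$. The $k+3$ coordinate sections extend as well, since $H^1(S,\omega_S^m)=0$ by Kodaira vanishing. They define the required embedding of $S_{A'}$.

Steps 3, 4, and 5 together give the smooth morphism $\CP_{Z,X}\to\Def_S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main thm}]
By Theorem \ref{vakil}, there is a surface $S$ with $K_S$ ample such that $\Def(S)$ has the singularity type of $(Y_\bC,y)$. Write $n=2k-1$ with $k$ large, and let $X$ be the hypersurface given by Proposition \ref{transfer}.

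Its singular points are nodes by Lemma \ref{nodes persist}. By Lemma \ref{anticanonical}, it is an irreducible Calabi--Yau variety and $\Def(X)$ is smooth. By Proposition \ref{transfer}(2), the germs $\Def^{\lt}(X)$ and $\Def(S)$ have the same singularity type.
\end{proof}

\begin{proof}[Proof of Corollary \ref{jump}]
Choose $S$ such that $\Def(S)$ has the singularity type of the origin in $\{uv=0\}\subset\bC^2$. Take $Z\subset X\subset W$ as in Proposition \ref{transfer}. Let $M$ be the flag Hilbert scheme of $W$, and let $o\in M$ be the point defined by this pair.

The germ $(M,o)$ has the same singularity type, so it is reduced and singular. Choose a morphism $\gamma:T\to M$ from a smooth connected curve, with $\gamma(0)=o$, whose general point maps to the smooth locus of $M$. Then
\[
\dim T_{\gamma(t)}M\le\dim_oM<\dim T_oM\qquad\text{for general }t\in T.
\]

Let $Z_t\subset X_t$ be the corresponding pairs. Smoothness of $Z_t$, transversality of $\sigma$, and \eqref{vanishing} are open conditions. For $t$ near $0$, the variety $X_t$ is smooth outside $Z_t$ by Lemma \ref{nodes persist}. After shrinking $T$ around $0$, every pair therefore satisfies the hypotheses of Theorem \ref{key thm}, and the family $(X_t)$ is locally trivial. By Theorem \ref{key thm} and Lemma \ref{anticanonical},
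\[
h^1(X_t,\Omega^{[n-1]}_{X_t})=h^1(X_t,T_{X_t})=\dim T_{\gamma(t)}M-h^0(W,T_W).
\]
This number is larger at $t=0$ than at a general point of $T$.
\end{proof}

\end{document}
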